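\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,text={150mm,230mm},centering]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lem}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[proposition]{Definition}
\newtheorem{rem}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\cb}{\mathbb{C}}
\newcommand{\pb}{\mathbb{P}}
\newcommand{\zb}{\mathbb{Z}}
\newcommand{\oc}{\mathscr{O}}
\newcommand{\ac}{\mathcal{A}}
\newcommand{\ec}{\mathcal{E}}
\newcommand{\vc}{\mathcal{V}}
\newcommand{\gb}{\mathbf{g}}
\DeclareMathOperator{\rmax}{rmax}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Finsler and Hermitian metrics of negative curvature]{Negatively curved projective Finsler manifolds with no negatively curved Hermitian metric}
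\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we construct, in every dimension $n\geqslant 4$, a projective manifold which carries a smooth strongly pseudoconvex Finsler metric of negative holomorphic sectional curvature, but no Hermitian metric of nonpositive holomorphic sectional curvature. In particular, negativity of the $1$-jet curvature is strictly weaker than its Hermitian counterpart. It also follows that Demailly's inequality for singular curves is not the only obstruction to negatively curved Hermitian metrics on hyperbolic manifolds.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Finsler and Hermitian metrics of negative curvature}
In \cite{Kob70} Kobayashi asked whether every hyperbolic manifold has a Hermitian metric whose holomorphic sectional curvature is bounded above by a negative constant. Demailly \cite[\S 8]{Dem97} (see also \cite{Div20}) observed that on a compact manifold $X$ such a metric forces
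\begin{equation}\label{eq:demailly}
2g(C)-2\ \geqslant\ \varepsilon\deg\gamma+\sum_{p\in C}\operatorname{ord}_p(d\gamma)
\end{equation}
for some $\varepsilon>0$ and all nonconstant maps $\gamma:C\to X$ from compact Riemann surfaces. He then constructed a hyperbolic surface violating \eqref{eq:demailly}. Recently Broder--Gaussier \cite{BG26} found hyperbolic surfaces without such metrics whose Chern slopes approach any number in $(\frac12,3)$.

The inequality \eqref{eq:demailly} already follows from the existence of a negatively curved \emph{Finsler} metric. So do hyperbolicity and the ampleness of $K_X$ \cite{QT26}. Moreover, many of the negatively curved metrics met in practice are Finsler, for instance on manifolds with ample cotangent bundle \cite{Kob75} and on bases of families of polarized manifolds \cite{TY15,Den18}. One is thus led to ask whether a compact manifold with a negatively curved Finsler metric also has a negatively curved Hermitian one.

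This is the analogue, for holomorphic sectional curvature, of Griffiths' conjecture on ample vector bundles. That conjecture has just been disproved \cite{DX26,OAI26}. The counterexamples do not decide the present question, which concerns only the tangent bundle and tests the curvature only on the diagonal, and to our knowledge it has remained open. We answer it negatively.

\begin{thmx}[Finsler negativity is weaker than Hermitian negativity]\label{thm:A}
For every $n\geqslant 4$ there is a projective manifold $X$ of dimension $n$ such that
\begin{enumerate}
\item[(i)] $X$ has a smooth strongly pseudoconvex Finsler metric of negative holomorphic sectional curvature;
\item[(ii)] $X$ has no Hermitian metric of nonpositive holomorphic sectional curvature, not even a continuous one.
\end{enumerate}
\end{thmx}

In the language of \cite[\S 7]{Dem97}, (i) says that $X$ has a smooth $1$-jet metric of negative jet curvature. In particular $X$ is hyperbolic, and all its curves satisfy \eqref{eq:demailly}.

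\subsection{Main tools: cone singularities with small angle defect}
As in Demailly's example, the obstruction is carried by a cuspidal subvariety of $X$. Here it is a surface, which is essentially a branched cover of $\pb^1\times\pb^1$. A smooth metric on $X$ induces on $\pb^1\times\pb^1$ a metric with cone singularities along a large number of curves, all the cone angles being close to $2\pi$. These singularities supply negative curvature, which has to overcome the positive curvature of the two rulings.

When the curves are equidistributed, the parallelogram law allows a Hermitian metric to use only half of this supply along the rulings. A Finsler metric can use more. We take ours to be a root of a Hermitian metric on a symmetric power of the tangent bundle, as is done in \cite{Kob75,TY15,Den18}. The second symmetric power is enough.

\subsection{Weighted arrangements on the quadric}
Let $S=\pb^1\times\pb^1$, with the product Fubini--Study metric $|\cdot|$. Let $\ac$ be a finite set of smooth curves $H\in|\oc(1,1)|$ with weights $a_H\in(0,1)$, and write $S^\circ=S\setminus\bigcup_{H\in\ac}H$. Choose defining sections $\sigma_H$ of Fubini--Study norm at most $1$, and let $D$ be the Chern connection of $\oc(1,1)$. The associated \emph{cone metric} on $S^\circ$ is
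\[
\|\xi\|_\ac^2=|\xi|^2+\sum_{H\in\ac}|\sigma_H|^{-2a_H}\,|D\sigma_H(\xi)|^2 .
\]
Theorem \ref{thm:A} will be deduced from the following two-dimensional statement.

\begin{thmx}[Cone metrics on the quadric]\label{thm:B}
There is a weighted arrangement $\ac$ on $S$, whose weights are reciprocals of integers and add up to $3$, with the following properties.
\begin{enumerate}
\item[(i)] $S^\circ$ has a Finsler metric of negative holomorphic sectional curvature which is bounded by a multiple of $\|\cdot\|_\ac$.
\item[(ii)] Every Hermitian pseudo-metric of nonpositive curvature on $S^\circ$ which is bounded by a multiple of $\|\cdot\|_\ac^2$ vanishes identically.
\end{enumerate}
\end{thmx}

\begin{rem}
Where $\ac$ has normal crossings, $\|\cdot\|_\ac$ is a metric on the orbifold tangent bundle of $(S,\sum a_HH)$ in the sense of \cite{CP15}. The weights are very small, so this bundle is not the tangent bundle of a smooth branched cover. We therefore realize it on a singular surface, and then embed that surface in a manifold. This is the origin of the condition $n\geqslant4$.
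\end{rem}

\section{Proofs of the theorems}

We first define the arrangement and prove a vanishing theorem for Hermitian pseudo-metrics. We then construct the Finsler metric on $S^\circ$, and finally pass to a projective manifold.

For a function $\phi$ and a tangent vector $\xi$ we write $\Delta_\xi\phi=\sum\phi_{j\bar k}\,\xi_j\bar\xi_k$. In one variable, $\Delta=\partial^2/\partial z\partial\bar z$ and $dA$ is the Lebesgue measure. For a Hermitian form $g$ we abbreviate $g(\xi,\xi)$ to $g(\xi)$. We fix a regularized maximum $\rmax(a,b)$ as in \cite[I.5.18]{Dem}. It is smooth, convex and nondecreasing, it commutes with adding a constant to both variables, and it equals $\max(a,b)$ when $|a-b|\geqslant1$.

\begin{dfn}\label{def:curv}
A \emph{Finsler metric} on a complex manifold $X$ is a function $F:T_X\to[0,\infty)$ with $F(\lambda\xi)=|\lambda|F(\xi)$ such that, off the zero section, $F^2$ is smooth, positive and fibrewise strictly plurisubharmonic. It is \emph{negative at} $x$ if $\Delta\log F(\gamma')^2(0)>0$ for every holomorphic germ $\gamma:(\cb,0)\to(X,x)$ with $\gamma'(0)\neq0$.

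A \emph{Hermitian pseudo-metric} is a continuous semipositive Hermitian form $g$ on $T_X$. It has \emph{nonpositive curvature} if $\log g(\gamma')$ is subharmonic or identically $-\infty$ for every holomorphic disc $\gamma$.
\end{dfn}

For smooth metrics these are the usual sign conditions on the holomorphic sectional curvature (see \emph{e.g.} \cite{Wan19}). Let $\pb(T_X)$ be the bundle of tangent lines, and let $\vc\subset T_{\pb(T_X)}$ be the subbundle whose fibre at $[\xi]$ consists of the vectors projecting into $\cb\xi$. Every non-vertical vector of $\vc$ is tangent to the lift $[\gamma']$ of a germ $\gamma$. Hence $F$ is negative at $x$ if and only if $\Theta_F=\sqrt{-1}\,\partial\bar\partial\log F^2$ is positive on $\vc$ at all points over $x$. This condition is open in $x$, and open in $F$ for the $C^2$ topology.

\subsection{The arrangement}\label{sec:arr}
Let $x,y$ be affine coordinates on $S$, and give the factors the metrics $|dx|^2/(1+|x|^2)^2$ and $|dy|^2/(1+|y|^2)^2$. Write $\xi=(\xi_1,\xi_2)\in T_1\oplus T_2=T_S$. In the direction $\xi$, the bundle $T_i$ has curvature $2|\xi_i|^2$, and $\Delta_\xi\log|\sigma_H|^2=-|\xi|^2$ off $H$. The group $G=PU(2)\times PU(2)$ acts on $S$. We denote by $\mu$ the invariant probability measure on $S$ or on $\pb^1$.

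On $(\cb^*)^2$ we use the coordinates $s=\log(x/y)$ and $t=\log y$, with values in $\cb/2\pi\sqrt{-1}\,\zb$, and the frame $e_1=x\partial_x$, $e_2=y\partial_y$. Then $\partial_s=e_1$, $\partial_t=e_1+e_2$, and
\begin{equation}\label{eq:frame}
e^{-|s|}\leqslant\frac{|e_1|}{|e_2|}\leqslant e^{|s|},\qquad
\frac1\pi\int|e_i|^2\,dA(t)=1,\qquad
d\mu=\frac{|e_1|^2|e_2|^2}{\pi^2}\,dA(s)\,dA(t).
\end{equation}
The curves $H_u=\{x=e^uy\}$ are the closures of the level sets $\{s=u\}$. They belong to a pencil with base points $(0,0)$ and $(\infty,\infty)$.

Let $0<\delta<\frac1{10}$, and let $Q=[0,\delta)^2\subset\cb$. Given a sequence $\varphi_1,\varphi_2,\ldots$ in $G$, we say that the curves $\varphi_jH_u$ with $u\in Q\cap\delta\,\mathbb{Q}[\sqrt{-1}]$, as well as their two base points, have \emph{level} $j$. We choose the sequence so that:
\begin{enumerate}
\item[(G1)] it is equidistributed for the Haar measure of $G$;
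\item[(G2)] no two base points lie on a common fibre of either ruling;
\item[(G3)] curves of different levels meet transversally, no point lies on curves of three different levels, and no curve contains a base point of another level.
\end{enumerate}
Almost every sequence will do. Indeed, (G1) is the law of large numbers. By Kleiman's transversality theorem \cite{Kle74}, (G2) and (G3) follow from countably many nonempty Zariski open conditions, and $G$ is Zariski dense in $PGL_2\times PGL_2$.

Let $K$ be a positive multiple of $3$, and let $L_1,\ldots,L_K\geqslant3$ be integers. Set
\[
\ac_j=\Big\{\varphi_jH_u\ :\ u\in Q\cap\frac{\delta}{L_j}\zb[\sqrt{-1}]\Big\},\qquad
m_j=\frac{KL_j^2}{3},\qquad \ac=\bigcup_{j=1}^K\ac_j ,
\]
and give each $H\in\ac_j$ the weight $a_H=1/m_j$. Each level has total weight $3/K$.

We say that a statement holds for \emph{lacunary data} if it holds whenever $\delta$ is small enough, $K$ is large enough in terms of $\delta$ and $(\varphi_j)$, and each $L_j$ is large enough in terms of all the preceding choices.

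\subsection{Hermitian pseudo-metrics}

\begin{thmx}[Vanishing theorem]\label{thm:C}
For lacunary data, every Hermitian pseudo-metric $g$ of nonpositive curvature on $S^\circ$ with $g\leqslant C\|\cdot\|_\ac^2$ for some $C$ is zero.
\end{thmx}

Roughly speaking, we measure how much a twist of $g$ drops in a thin tube around each curve of $\ac$. The maximum principle on suitable cuspidal discs shows that the drop is large, while Jensen's formula on the rulings shows that it is small.

\begin{proof}[Proof of Theorem \ref{thm:C}]
In this proof the constants implied by $O(\cdot)$ are absolute. Set $\tilde g=g\prod_H|\sigma_H|^{2a_H}$. This form is bounded, and for each $H\in\ac$ we have
\begin{equation}\label{eq:growth}
\tilde g(\xi)\leqslant C\big(|\sigma_H|^{2a_H}|\xi|^2+|D\sigma_H(\xi)|^2\big).
\end{equation}
Since the total weight is $3$, along holomorphic discs in $S^\circ$ we have
\begin{equation}\label{eq:three}
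\Delta\log\tilde g(\gamma')\geqslant-3|\gamma'|^2 .
\end{equation}
Let $U_i$ be the value of $\tilde g$ on a unit vector of $T_i$. We have to show that
\[
M:=\int_S(U_1+U_2)\,d\mu=0 .
\]

Let $\ell=\pb^1\times\{y\}$ be a horizontal line. The function $\log U_1+\log(1+|x|^2)$ on $\ell$ is subharmonic (or identically $-\infty$) by \eqref{eq:three}. As $U_1$ is bounded, this remains true across the finitely many points of $\ell\setminus S^\circ$. Consequently
\begin{equation}\label{eq:line}
\frac1\pi\Delta U_1\,dA+U_1\,d\mu\geqslant0,\qquad \sup_\ell U_1\leqslant e\int_\ell U_1\,d\mu .
\end{equation}
For the second inequality, move a given point to $x=0$ by a rotation. The sub-mean inequality and $\int\log(1+|x|^2)\,d\mu=1$ give $\log U_1(0)\leqslant1+\int\log U_1\,d\mu$, and $\log$ is concave. The same statements hold for $U_2$ on vertical lines.

For $|s|\leqslant2\delta$ with $\varphi_jH_s\notin\ac_j$, define a Hermitian form on $\cb e_1\oplus\cb e_2$ by
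\[
\gb_j(s)(v)=\frac1\pi\int(\varphi_j^*\tilde g)_{(s,t)}(v)\,dA(t),
\]
and write $\tr\gb=\gb(e_1)+\gb(e_2)$. By \eqref{eq:frame} and \eqref{eq:line} we have $\tr\gb_j(s)=O(M)$, and
\begin{equation}\label{eq:compare}
\begin{split}
\gb_j(s)(e_1)&=\int(U_1\circ\varphi_j)(e^sy,y)\,d\mu(y)+O(\delta M),\\
\gb_j(s)(e_2)&=\int(U_2\circ\varphi_j)(x,e^{-s}x)\,d\mu(x)+O(\delta M).
\end{split}
\end{equation}
Fix $0<\tau\leqslant\frac12$, and put $r_j=\tau\delta L_j^{-1/2}$ and $w_0=e^{-1/4}$. For $H=\varphi_jH_u\in\ac_j$, let $\gb_H^{\rm out}$ and $\gb_H^{\rm in}$ be the means of $\gb_j$ over the \emph{outer circle} $|s-u|=r_j$ and the \emph{inner circle} $|s-u|=r_jw_0^{m_j}$.

\medskip\noindent\emph{Step 1. For every $H\in\ac$,}
\begin{equation}\label{eq:step1}
\tr\gb_H^{\rm out}-\tr\gb_H^{\rm in}\ \geqslant\ \frac{1-w_0^2}{2}\,\gb_H^{\rm out}(\partial_t)-O(\delta M).
\end{equation}
We may assume that $\varphi_j=1$, and we drop the index $j$. Put
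\[
\nu=\tfrac12(e_1-e_2)=\partial_s-\tfrac12\partial_t,\qquad v_\pm(w)=\nu\pm\frac{w_0}{2w}\,\partial_t ,
\]
so that $v_+(w_0)=e_1$ and $v_-(w_0)=-e_2$. For $|\zeta|=r$ and any $t_0$, consider the discs given in the coordinates $(s,t)$ by
\[
\gamma_\pm(w)=(u,t_0)+\zeta\Big(w^m\nu\pm\frac{m\,w_0}{2(m-1)}\,w^{m-1}\partial_t\Big),\qquad|w|\leqslant1 .
\]
Along them $s=u+\zeta w^m$ and $\gamma_\pm'=m\zeta w^{m-1}v_\pm$. For almost all $(\zeta,t_0)$ we have $\gamma_\pm(w_0)\in S^\circ$, and then the discs meet $S\setminus S^\circ$ at finitely many points.

Let $P=(1+|x|^2)^3(1+|y|^2)^3$. By \eqref{eq:three}, the function $P\,\tilde g(v_\pm)$ is subharmonic along $\gamma_\pm$ away from those points. It is bounded near $w=0$ by \eqref{eq:growth}, because $|\sigma_H|^{a_H}\leqslant C|w|$ and $|D\sigma_H(\partial_t)|\leqslant C|w|^m$. It is therefore subharmonic on the whole disc. The discs have diameter $O(\delta)$ in the coordinates $(s,t)$, so $P$ varies along them by a factor $1+O(\delta)$. Denoting by $\omega$ the harmonic measure of $w_0$ on the unit circle, we get
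\[
\tilde g_{\gamma_\pm(w_0)}\big(v_\pm(w_0)\big)\leqslant(1+O(\delta))\int\tilde g_{\gamma_\pm(w)}\big(v_\pm(w)\big)\,d\omega(w).
\]
Changing $t_0$ translates the discs in the variable $t$. We integrate over $t_0$, average over $\zeta$, and add the two inequalities. This gives
\[
\tr\gb_H^{\rm in}\leqslant\int\Big(\gb_H^{\rm out}\big(v_+(w)\big)+\gb_H^{\rm out}\big(v_-(w)\big)\Big)d\omega(w)+O(\delta M).
\]
By the parallelogram law, the integrand equals $2\gb_H^{\rm out}(\nu)+\frac12w_0^2\,\gb_H^{\rm out}(\partial_t)$, whereas $\tr\gb_H^{\rm out}=2\gb_H^{\rm out}(\nu)+\frac12\gb_H^{\rm out}(\partial_t)$. This proves \eqref{eq:step1}.

\medskip\noindent\emph{Step 2. For lacunary data, and all $\tau$,}
\begin{equation}\label{eq:step2}
\sum_{H\in\ac}a_H\big(\tr\gb_H^{\rm out}-\tr\gb_H^{\rm in}\big)\leqslant\big(\tfrac12+O(\delta)\big)M .
\end{equation}
Let $\ell$ be a horizontal line containing no base point. Then $s_j=s\circ\varphi_j^{-1}$ is a coordinate on the disc $\{|s_j|\leqslant2\delta\}\subset\ell$. For $H=\varphi_jH_u\in\ac_j$ we define a function and a small disc on $\ell$ by
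\[
V_H=\min\Big(\frac12,\ a_H\log^+\frac{r_j^2}{|s_j-u|^2}\Big),\qquad W_H=\{|s_j-u|\leqslant\delta L_j^{-2}\},
\]
where $V_H$ is extended by zero. The measure $\frac1\pi\Delta V_H\,dA$ is $a_H$ times the difference of the uniform probability measures on the outer and inner circles.

The discs $W_H$ of one level are disjoint. At any point, only $O(L_j)$ of the functions $V_H$ of level $j$ are nonzero, and $V_H\leqslant3a_H\log L_j$ outside $W_H$. Hence, if $\ac_\ell\subset\ac$ is a subset whose discs $W_H$ are pairwise disjoint, then
\[
0\leqslant V:=\sum_{H\in\ac_\ell}V_H\leqslant\frac12+O\Big(\max_j\frac{\log L_j}{L_j}\Big)\leqslant\frac12+\delta .
\]

We claim that $\ac_\ell$ can be chosen so that $\ac\setminus\ac_\ell$ has weight at most $\delta$. By (G2) there is $\eta>0$, independent of the $L_j$, such that every horizontal line is within distance $\eta$ of at most one of the $2K$ base points. If $\ell$ is this close to a base point, discard the corresponding level. For the remaining levels, the coordinates $s_j$ are bi-Lipschitz for the spherical distance on $\ell$, with a constant depending only on $\eta$. So if $i<j$ and $L_j\geqslant L_i^2$, each of the $L_i^2$ discs of level $i$ meets at most $C_\eta L_j^2L_i^{-4}$ discs of level $j$. Discard the corresponding curves of level $j$ as well. The discarded weight is at most $3/K+3C_\eta\sum_iL_i^{-2}$, and the claim follows.

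By Jensen's formula and \eqref{eq:line},
\[
\int_\ell U_1\,\frac1\pi\Delta V\,dA\leqslant\int_\ell V\Big(\frac1\pi\Delta U_1\,dA+U_1\,d\mu\Big)\leqslant\Big(\frac12+\delta\Big)\int_\ell U_1\,d\mu .
\]
By the second inequality in \eqref{eq:line}, restoring the discarded $V_H$ adds at most $e\delta\int_\ell U_1\,d\mu$ to the left side. We now integrate over $\ell$ and use \eqref{eq:compare}. Adding the same estimate for $U_2$ on vertical lines yields \eqref{eq:step2}.

\medskip\noindent\emph{Step 3. Equidistribution.} By \eqref{eq:step1} and \eqref{eq:step2},
\begin{equation}\label{eq:step3}
(1-w_0^2)\sum_{H\in\ac}a_H\,\gb_H^{\rm out}(\partial_t)\leqslant(1+O(\delta))M .
\end{equation}
We average this over $\tau$ with the measure $8\tau\,d\tau$. The means over the outer circles become means over discs of radius $\frac12\delta L_j^{-1/2}$. This radius is small compared to $\delta^2$, and large compared to the mesh $\delta/L_j$. Let $Q'\subset Q$ be the set of points at distance at least $\delta^2$ from $\partial Q$. Counting lattice points in these discs, we see that the averaged sum in \eqref{eq:step3} is at least
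\[
(1-\delta)\,\frac3K\sum_{j=1}^KI(\varphi_j^*\tilde g),\qquad\text{where }\ I(\theta)=\frac1{\pi\delta^2}\int\chi_0\,\theta(\partial_t)\,dA(s)\,dA(t).
\]
Here $\chi_0$ is any continuous function with values in $[0,1]$ and compact support in $\{s\in Q'\}\subset(\cb^*)^2$. By \eqref{eq:frame} we can choose it, depending only on $\delta$, so that $c_i:=I(|\xi_i|^2)=1-O(\delta)$ for $i=1,2$.

The functional $I$ on Hermitian forms is given by integration against a continuous tensor field on $S$. By (G1) and equicontinuity, the mean of the translates of this field by $\varphi_1,\ldots,\varphi_K$ converges uniformly to its $G$-average as $K\to\infty$. The $G$-average is invariant, so it pairs with $\tilde g$ to give $c_1U_1+c_2U_2$. Thus $\frac1K\sum_jI(\varphi_j^*\tilde g)\geqslant(1-O(\delta))M$ once $K$ is large, independently of $g$. We conclude that
\[
3(1-e^{-1/2})\,M\leqslant(1+O(\delta))M .
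\]
Since $3(1-e^{-1/2})>1.18$, we get $M=0$ for small $\delta$.
\end{proof}

\subsection{The Finsler metric}
Write $E={\rm Sym}^2T_S$. For any Hermitian metric $h$ on $E$, the function $h(\xi^2)^{1/4}$ is a Finsler metric, because the Veronese map is an embedding.

\begin{proposition}\label{prop:finsler}
For lacunary data there is a Hermitian metric $h$ on $E|_{S^\circ}$, extending smoothly to a neighbourhood of each base point, such that $F(\xi)=h(\xi^2)^{1/4}$ satisfies $F\leqslant C\|\cdot\|_\ac$ and
\[
\Delta\log F(\gamma')^2\geqslant\tfrac1{200}|\gamma'|^2
\]
for all immersed holomorphic discs $\gamma$ in $S^\circ$.
\end{proposition}

We start from the $G$-invariant metric $h_0$ on $E$ for which $T_1^2$, $T_1T_2$, $T_2^2$ are orthogonal and
\[
h_0(\xi^2)=|\xi_1|^4+12\,|\xi_1|^2|\xi_2|^2+|\xi_2|^4 .
\]
Let $\nabla$ be its Chern connection. Throughout this subsection $\xi$ is a unit vector at a point $z$, and $p=|\xi_1|^2|\xi_2|^2\in[0,\frac14]$. Thus $h_0(\xi^2)=1+10p\in[1,\frac72]$. A \emph{test section} for $\xi$ is a holomorphic section $v$ of $E$ near $z$ with $v(z)=\xi^2$. The three summands of $E$ have curvatures $4|\xi_1|^2$, $2$ and $4|\xi_2|^2$ in the direction $\xi$. Hence
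\begin{equation}\label{eq:h0}
\Delta_\xi h_0(v)=h_0(\nabla_\xi v)-R(\xi),\qquad R(\xi)=4|\xi_1|^6+24p+4|\xi_2|^6=4+12p .
\end{equation}

Over $(\cb^*)^2$, the Gram--Schmidt process for the frame $(\partial_t^2,\partial_t\partial_s,\partial_s^2)$ gives smooth linear forms $\lambda_0,\lambda_1,\lambda_2$ on $E$ with
\[
h_0=|\lambda_0|^2+|\lambda_1|^2+|\lambda_2|^2,\qquad\lambda_1(\partial_t^2)=\lambda_2(\partial_t^2)=\lambda_2(\partial_t\partial_s)=0 .
\]
Let $\Omega\subset(\cb^*)^2$ be the open set where $s$ lies in the interior of $Q$. For a function $\chi$ on $\Omega$, extended by zero, put
\[
\Phi_\chi(\xi)=\frac{\pi}{\delta^2}\,\chi^2\,|ds(\xi)|^2\big(|\lambda_1(\xi^2)|^2+2|\lambda_2(\xi^2)|^2\big).
\]
This will be the curvature gained from one level, per unit of weight. The first lemma says that a total weight of $3$ is enough to beat $R$.

\begin{lem}\label{lem:average}
If $\delta$ is small, there is $\chi\in C_c^\infty(\Omega)$ with $0\leqslant\chi<1$ such that $3\int_G\Phi_\chi(\varphi^{-1}\xi)\,d\varphi\geqslant R(\xi)+\frac1{15}$ for all unit vectors $\xi$.
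\end{lem}

\begin{proof}
Regard $\xi_1,\xi_2$ as the coordinates of $\xi$ in the frame $e_i/|e_i|$. By \eqref{eq:frame}, on $\Omega$ the vector $\partial_t$ is proportional to $(1,1+O(\delta))$. Up to errors $O(\delta)$ we therefore have
\begin{gather*}
|e_1|^2|ds(\xi)|^2=|\xi_1-\xi_2|^2,\\
|\lambda_0(\xi^2)|^2=\tfrac1{14}|\xi_1^2+12\xi_1\xi_2+\xi_2^2|^2,\qquad
|\lambda_2(\xi^2)|^2=\tfrac37|\xi_1-\xi_2|^4 .
\end{gather*}
Averaging over $G$ amounts to averaging over the arguments of $\xi_1,\xi_2$ and integrating over $S$. Denote the first operation by $\langle\cdot\rangle$. Then
\begin{align*}
\big\langle|\xi_1-\xi_2|^2h_0(\xi^2)\big\rangle&=1+10p,\\
\big\langle|\xi_1-\xi_2|^2|\xi_1^2+12\xi_1\xi_2+\xi_2^2|^2\big\rangle
&=\big\langle|\xi_1^3+11\xi_1^2\xi_2-11\xi_1\xi_2^2-\xi_2^3|^2\big\rangle=1+118p,\\
\big\langle|\xi_1-\xi_2|^6\big\rangle&=1+6p .
\end{align*}
Since $|\lambda_1|^2+2|\lambda_2|^2=h_0-|\lambda_0|^2+|\lambda_2|^2$, the formula for $d\mu$ in \eqref{eq:frame} gives
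\[
\int_G\Phi_\chi(\varphi^{-1}\xi)\,d\varphi=\Big(\frac{19+58p}{14}+O(\delta)\Big)\cdot\frac1{\pi\delta^2}\int_\Omega\chi^2|e_2|^2\,dA(s)\,dA(t).
\]
The last factor tends to $1$ as $\chi$ increases to $1$. It remains to note that
\[
3\cdot\frac{19+58p}{14}-(4+12p)=\frac{1+6p}{14}\geqslant\frac1{14}.\qedhere
\]
\end{proof}

We fix such a $\chi$ and write $\Phi=\Phi_\chi$. The levels will be inserted one at a time. The following notion records the information that has to stay uniform near the curves already inserted. Put $\Box_\xi=\Delta_\xi-\frac1{100}$.

\begin{dfn}
Let $\ec$ be a continuous function on the unit tangent bundle of $S$, and let $0<\theta\leqslant1$. A smooth Hermitian metric $h$ on $E$, defined outside a finite union of curves, is \emph{of type} $(\ec,\theta)$ if there is a constant $C$ with the following property. For every unit vector $\xi$ at a point $z$ where $h$ is defined, there is $b\in E_z$ with $h_0(b)\leqslant C$ such that all test sections satisfy
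\[
\Box_\xi h(v)\geqslant\ec(\xi)+\theta\,h_0(\nabla_\xi v-b).
\]
\end{dfn}

\begin{lem}\label{lem:insert}
Let $h$ be of type $(\ec,\theta)$. Let $\max\chi^2<\theta'<\theta$, $\eta>0$ and $\varphi\in G$. For an integer $L$, let $\ac'$ consist of the curves $\varphi H_u$ with $u\in Q\cap\frac\delta L\zb[\sqrt{-1}]$, each with weight $a=3/(KL^2)$. If $L$ is large, there is a metric $h'\geqslant h$ of type
\[
\Big(\ec+\frac3K\,\Phi\circ\varphi^{-1}-\eta,\ \theta'\Big)
\]
such that $h'-h$ is smooth outside the curves of $\ac'$, vanishes outside a compact subset of $\varphi(\Omega)$, and satisfies $(h'-h)(\xi^2)\leqslant C_L\|\xi\|_{\ac'}^4$.
\end{lem}

\begin{proof}
We may assume that $\varphi=1$. Unless otherwise stated, constants are independent of $L$, $\xi$ and $v$, but may depend on all the other data.

\medskip\noindent\emph{Step 1. Definition of $h'$.}
Choose $0<\kappa<1$ with $(1-\kappa)\frac3K\Phi\leqslant\frac\eta2$. There is a smooth function $f:[0,\infty)\to[0,\infty)$ with the following properties:
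\begin{itemize}
\item $f(0)=0$, and $\log(1+f)$ is convex with derivative at least $\kappa$;
\item for some $c_0,\rho_0>0$, one has $f(\rho)=c_0e^\rho\geqslant1$ when $\rho\geqslant\rho_0$.
\end{itemize}
Indeed, for small $c_0$ one can take $\log(1+f)$ to be $\kappa\rho$ on $[0,2/\kappa]$, and $\rmax(\kappa\rho,\log(1+c_0e^\rho))$ afterwards.

Choose nonnegative $\zb[\sqrt{-1}]$-periodic functions $\mathcal G$ and $\Psi$ of a variable $\hat s$, smooth off the lattice, as follows. The function $\mathcal G$ is a Green function: $\Delta\mathcal G=\pi$ off the lattice, and $\mathcal G+\log|\hat s|^2$ is smooth near $0$. The function $\Psi$ equals $|\hat s|^{1/2}$ near $0$. On $\Omega$ we put $\hat s=Ls/\delta$ and
\[
\rho=a\,\mathcal G(\hat s),\qquad f_k=f(k\rho)\quad(k=1,2),\qquad\psi=L^{-5/2}\,\Psi(\hat s).
\]
Let $d\leqslant1$ be the distance from $\hat s$ to the lattice. We have $f(\rho)\leqslant C\rho e^\rho$, $f'(\rho)\leqslant Ce^\rho$ and $e^\rho\leqslant Cd^{-2a}$. For large $L$ it follows that
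\begin{equation}\label{eq:micro}
\begin{gathered}
\partial_s\partial_{\bar s}\rho=\frac{3\pi}{K\delta^2},\qquad
\partial_s\partial_{\bar s}\psi\geqslant L^{-1/2}\big(C^{-1}d^{-3/2}-C\big),\\
f_k^2+|\partial_sf_k|+|\partial_s\psi|^2\leqslant CL^{-1}d^{-3/2}.
\end{gathered}
\end{equation}
Take $\tilde\chi\in C_c^\infty(\Omega)$ with $0\leqslant\tilde\chi\leqslant1$ and $\tilde\chi=1$ near $\supp\chi$, and define
\[
h'=h+\chi^2\big(f_1|\lambda_1|^2+f_2|\lambda_2|^2\big)+\tilde\chi^2\psi\,h_0 .
\]
There is nothing to check outside $\supp\tilde\chi$, so we work on this compact set. Write $\alpha=ds(\xi)$. Then $|\lambda_k(\xi^2)|\leqslant C|\alpha|^k$, and hence $f_k|\lambda_k(\xi^2)|^2\leqslant C(d^{-2a}|\alpha|^2)^k$. This gives the required bound on $h'-h$.

\medskip\noindent\emph{Step 2. The error terms.}
Let $v$ be a test section, and let $b$ be given by the type of $h$. Put $w=\nabla_\xi v-b$ and $|w|^2=h_0(w)$. Call a term \emph{negligible} if, for every $\epsilon>0$ and all large $L$, its absolute value is at most
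\[
\epsilon(1+|w|^2)+C_\epsilon\,\tilde\chi^2|\alpha|^2L^{-1}d^{-3/2}.
\]

Write $v=v_0\partial_t^2+v_1\partial_t\partial_s+v_2\partial_s^2$. For $k=1,2$, the function $q_k=\chi\lambda_k(v)$ is a combination of the holomorphic functions $v_1,v_2$ with fixed smooth coefficients. At $z$ we have $v_1,v_2=O(|\alpha|)$, and their derivatives along $\xi$ are $O(1+|w|)$. Therefore, at $z$,
\[
q_k=O(|\alpha|),\qquad\bar\partial_\xi q_k=O(|\alpha|),\qquad\Delta_\xi q_k=O(1+|w|).
\]
Moreover $\zeta_k:=\partial_\xi q_k=\chi\lambda_k(w)+\beta_k$, where $\beta_k$ is bounded and independent of $v$. Set
\[
A_k=q_k\,\partial_\xi f_k,\qquad B_k=|q_k|^2\Delta_\xi f_k+2\re(A_k\bar\zeta_k)+f_k|\zeta_k|^2 .
\]
The Leibniz rule and $\partial_\xi f_k=\alpha\,\partial_sf_k$ give
\[
\Box_\xi(f_k|q_k|^2)\geqslant B_k+2|A_k||\beta_k|-C|\alpha|^2|\partial_sf_k|-Cf_k|\alpha|(1+|w|).
\]
The last two terms occur only on $\supp\chi$. They are negligible by \eqref{eq:micro} and the inequality between the arithmetic and geometric means.

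At $z$, the function $J=\tilde\chi^2h_0(v)$ satisfies $\tilde\chi^2\leqslant J\leqslant\frac72$, $|\partial_\xi J|\leqslant C\tilde\chi(1+|w|)$ and $\Delta_\xi J\geqslant-C(1+|w|)$. Hence
\begin{align*}
\Box_\xi(\psi J)\geqslant{}&C^{-1}\tilde\chi^2|\alpha|^2L^{-1/2}d^{-3/2}\\
&-CL^{-1/2}-C\big(\tilde\chi|\alpha||\partial_s\psi|+\psi\big)(1+|w|).
\end{align*}
The second line is negligible. Now choose $\epsilon$ small compared to $\eta$ and $\theta-\theta'$. For large $L$, the positive term of order $L^{-1/2}$ absorbs all the terms containing $C_\epsilon$. Adding the inequality for $h$, we obtain
\begin{equation}\label{eq:Q}
\Box_\xi h'(v)\geqslant\ec(\xi)-\frac\eta2+\mathcal Q(w),\qquad
\mathcal Q(w):=\theta'|w|^2+\sum_{k=1}^2\big(B_k+2|A_k||\beta_k|\big).
\end{equation}

\medskip\noindent\emph{Step 3. The main term.}
We now fix $L$. By \eqref{eq:Q} and the choice of $\kappa$, it suffices to find $w_1\in E_z$, bounded uniformly in $\xi$, such that
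\begin{equation}\label{eq:goal}
\mathcal Q(w)\geqslant\kappa\,\frac3K\,\Phi(\xi)+\theta'|w-w_1|^2\qquad\text{for all }w\in E_z .
\end{equation}
Note that $\sum_kk\,|q_k|^2\Delta_\xi\rho=\frac3K\Phi(\xi)$ by \eqref{eq:micro}.

Suppose that $\rho(z)\geqslant\rho_0$. Completing the square in $\zeta_k$ gives
\[
B_k\geqslant|q_k|^2f_k\,\Delta_\xi\log f_k\geqslant k\,|q_k|^2\Delta_\xi\rho ,
\]
so \eqref{eq:goal} holds with $w_1=0$.

Suppose that $\rho(z)\leqslant\rho_0$. Since $\theta'>\chi^2$, we have $\theta'|w|^2\geqslant\sum_k|\zeta_k-\beta_k|^2$. Furthermore
\begin{align*}
|\zeta_k-\beta_k|^2+2\re(A_k\bar\zeta_k)+f_k|\zeta_k|^2
&\geqslant|\beta_k|^2-\frac{|A_k-\beta_k|^2}{1+f_k}\\
&\geqslant-\frac{|A_k|^2}{1+f_k}-2|A_k||\beta_k| .
\end{align*}
By the properties of $\log(1+f)$, it follows that
\[
\mathcal Q(w)\geqslant\sum_k|q_k|^2(1+f_k)\,\Delta_\xi\log(1+f_k)\geqslant\kappa\,\frac3K\,\Phi(\xi).
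\]
Now $\mathcal Q$ is a quadratic polynomial in $w$ whose leading part is a Hermitian form $\geqslant\theta'h_0$. Its linear part is bounded, because $f_k$ is smooth on the compact set $\{\rho\leqslant\rho_0\}\cap\supp\tilde\chi$. So the point $w_1$ where $\mathcal Q$ is minimal is bounded, and it satisfies \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finsler}]
By Lemma \ref{lem:average}, (G1) and equicontinuity, for large $K$ we have $\frac3K\sum_{j=1}^K\Phi\circ\varphi_j^{-1}\geqslant R+\frac1{20}$. By \eqref{eq:h0}, the metric $h_0$ is of type $(-R-\frac7{200},1)$. Choose $1>\theta_1>\cdots>\theta_K>\max\chi^2$. Apply Lemma \ref{lem:insert} successively for $j=1,\ldots,K$, with $\varphi=\varphi_j$, $L=L_j$, $\theta'=\theta_j$ and $\eta=\frac1{200K}$.

The resulting metric $h$ has the required growth, and it is smooth near the base points by (G3). Since $\frac1{20}-\frac7{200}-\frac1{200}>0$, it satisfies $\Box_\xi h(v)\geqslant0$ for all test sections. Multiplying $v$ by a holomorphic function equal to $1$ at $z$, we can arrange that $h(v)$ has a critical point at $z$, without changing $\Delta_\xi\log h(v)$. Hence $\Delta_\xi\log h(v)\geqslant\frac1{100}$ for all test sections. If $\gamma$ is a germ with $\gamma'(0)=\xi$, then $(\gamma')^2$ extends to a test section, and the proposition follows.
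\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Choose the data so that Proposition \ref{prop:finsler} and Theorem \ref{thm:C} both apply.
\end{proof}

\begin{rem}
If the coefficient $12$ in $h_0$ is replaced by $2$, then $h_0(\xi^2)^{1/4}$ is the Hermitian metric $|\xi|$. The two quantities compared at the end of Lemma \ref{lem:average} become $3+6p$ and $4-8p$. The inequality then fails at $p=0$, that is, along the two rulings used in Theorem \ref{thm:C}.
\end{rem}

\subsection{From the quadric to a projective manifold}
We keep the arrangement of Theorem \ref{thm:B}. We first realize its cone metric on a singular surface, which is a cuspidal variant of the Kummer covers of \cite{Hir83}.

\begin{lem}\label{lem:surface}
There are a reduced surface $Z\subset\pb^4$, finite sets $\Sigma\subset Z$ and $\Pi\subset S$, and a finite surjective morphism $\varpi:Z\setminus\Sigma\to S\setminus\Pi$ with the following properties. Put $\Gamma=\Sigma\cup\varpi^{-1}(S\setminus S^\circ)$, and let $|\cdot|_{\pb^4}$ be the Fubini--Study metric.
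\begin{enumerate}
\item[(i)] The map $\varpi$ is \'etale over $S^\circ\setminus\Pi$, and $\varpi(z)\to\Pi$ as $z\to\Sigma$. The curve $\Gamma\setminus\Sigma$ is smooth and is \'etale over the smooth locus of $S\setminus S^\circ$. At its points $Z$ has embedding dimension at most $3$.
\item[(ii)] For $\xi$ tangent to $Z\setminus\Gamma$, one has $|\xi|_{\pb^4}\leqslant C\|\varpi_*\xi\|_\ac$.
\item[(iii)] For $\xi$ tangent to $Z\setminus\Gamma$ or to $\Gamma\setminus\Sigma$, one has $|\varpi_*\xi|\leqslant C|\xi|_{\pb^4}$. Moreover, for $H\in\ac$,
\[
|\sigma_H|^{-a_H}|D\sigma_H(\varpi_*\xi)|\leqslant C|\xi|_{\pb^4}
\]
over $S\setminus H$, outside any fixed neighbourhood of the base points.
\end{enumerate}
\end{lem}

\begin{proof}
Order each $\ac_j$ cyclically. Let $H^+$ and $H^-$ be the successor and the predecessor of $H$, and write $m=m_j$ for $H\in\ac_j$. In a local trivialization of $\oc(1,1)$, take all systems of roots $w_H^m=\sigma_H$, and set
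\[
z_H=w_H^{m-1}\,w_{H^+}^{(m-1)^2}.
\]
Multiplying all the $w_H$ of one level by $c$ multiplies the $z_H$ of that level by $(c^m)^{m-1}$. Hence the points $(z_H)_{H\in\ac}$ form a well-defined surface $Z_0$ in the total space of $\bigoplus_H\oc(m-1,m-1)$. It is finite over $S$, hence projective, and it is \'etale over $S^\circ$.

We have $z_H=\sigma_H^{1-a_H}\sigma_{H^+}^{k}$ with $k=(m-1)^2/m\geqslant1$, and $H$ meets $H^+$ only at the base points. Differentiating this formula gives the estimates (ii) and (iii) on $Z_0$, for any smooth metric on the total space.

Let $o\in H$ lie on no other curve of $\ac$, and let $(\sigma_H,t)$ be coordinates at $o$. For $H'\neq H,H^-$, the coordinate $z_{H'}$ determines the ratio $w_{H'^+}/w_{H'}$. So a point of $Z_0$ over $o$ determines the nonvanishing roots of each level up to a common root of unity, and such a factor does not affect the image. Thus, near this point, $Z_0$ is the image of a single bidisc with coordinates $(w_H,t)$. On it, $z_H/w_H^{m-1}$, $z_{H^-}/z_H^{m-1}$ and all the other $z_{H'}$ are nonvanishing holomorphic functions of $(\sigma_H,t)$. Hence $(\sigma_H,t,z_H)$ embeds the germ of $Z_0$ in $\cb^3$.

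Embed the total space in some $\pb^r$. Remove from $Z_0$ the finitely many points over the singular locus of $S\setminus S^\circ$, and let $T\subset\pb^r$ be the closure of the union of the embedded Zariski tangent spaces at the remaining points. By the above, $\dim T\leqslant4$. A general linear subspace of codimension $5$ misses $T$. Let $\pr:Z_0\to\pb^4$ be the projection from it.

By compactness, $|d\pr(\xi)|$ is uniformly comparable to $|\xi|$ on all these tangent spaces. The lines meeting the centre have codimension $4$ in the Grassmannian, so by \cite{Kle74} the map $\pr$ identifies only finitely many pairs of distinct points. It is therefore an embedding outside the preimage $\Sigma_0$ of a finite set $\Pi\subset S$. Enlarge $\Pi$ so that the assertions of (i) on the curve hold, and set $Z=\pr(Z_0)$ and $\Sigma=\pr(\Sigma_0)$.
\end{proof}

The next lemma adapts the usual gluing of strictly plurisubharmonic functions along strata to the bundle $\vc$.

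\begin{lem}\label{lem:extend}
Let $B\subset Y$ be closed analytic subsets of a compact complex manifold $X$, with $Y^\circ=Y\setminus B$ smooth. Let $F_B$ be a Finsler metric on $X$ which is negative at every point of $B$. Let $F_Y$ be an everywhere negative Finsler metric on $Y^\circ$ such that $F_Y/F_B\to0$ uniformly on $T_{Y^\circ}$ as one approaches $B$. Then $X$ has a Finsler metric which is negative at every point of $Y$.
\end{lem}

\begin{proof}
The metric $F_B$ is negative on an open neighbourhood $U$ of $B$. After rescaling it, we may assume that $F_B^2\leqslant e^{-2}F_Y^2$ on $T_{Y^\circ}$ over the compact set $Y\setminus U$. Fix a Hermitian metric on $X$, and write $\xi=\xi'+\xi''$ for the orthogonal decomposition of $\xi\in T_X|_{Y^\circ}$ with $\xi'\in T_{Y^\circ}$. Choose $\epsilon>0$ with $\epsilon|\xi|^2\leqslant e^{-3}F_B(\xi)^2$, and put
\[
\log F_1(\xi)^2=\rmax\Big(\log\big(F_Y(\xi')^2+\epsilon|\xi''|^2\big),\ \log F_B(\xi)^2\Big).
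\]
Then $F_1=F_B$ near $B$, and also near the nonzero vectors with $\xi'=0$. So $F_1^2$ is smooth and fibrewise strictly plurisubharmonic off the zero section. Its restriction to $T_{Y^\circ}$ is negative: both entries are negative over $U$, and only the first one matters elsewhere. Using a partition of unity, extend $F_1$ to a Finsler metric on $X$ which equals $F_B$ near $B$. The set $Y_0$ of points of $Y$ where $F_1$ is not negative is a compact subset of $Y^\circ$.

Cover $Y_0$ by finitely many charts disjoint from $B$, in which $Y$ is the zero set of a holomorphic submersion $\phi_i$. Choose smooth functions $\chi_i,\chi_i'\geqslant0$ with compact support in these charts, such that $\sum\chi_i>0$ on $Y_0$ and $\chi_i'>0$ on $\supp\chi_i$. Let $Y_1=Y\cap\bigcup_i\supp\chi_i$. For constants $A,A'>0$ set
\begin{gather*}
q(\xi)=\sum\chi_i|d\phi_i(\xi)|^2,\qquad\psi=\sum\chi_i'|\phi_i|^2,\\
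F_2^2=F_1^2+Aq,\qquad F_3^2=e^{A'\psi}F_2^2 .
\end{gather*}
We use the following elementary fact twice. Let $\Theta$ and $\Theta'\geqslant0$ be continuous Hermitian forms on a vector bundle over a compact set. If $\Theta$ is positive on the kernel of $\Theta'$, then $\Theta+A\Theta'>0$ for large $A$.

The nonnegative function $q/F_1^2$ vanishes on $\pb(T_{Y^\circ})$. So at points of this submanifold,
\[
\Theta_{F_2}=\Theta_{F_1}+A\Theta',\qquad\Theta'=\sqrt{-1}\,\partial\bar\partial(q/F_1^2)\geqslant0 .
\]
Where $\sum\chi_i>0$, the kernel of $\Theta'$ in $\vc$ is tangent to $\pb(T_{Y^\circ})$, and $\Theta_{F_1}$ is positive on it. Where $\sum\chi_i=0$, the form $\Theta_{F_1}$ is positive on all of $\vc$. Thus, for large $A$, $\Theta_{F_2}$ is positive on $\vc$ at all points of $\pb(T_{Y^\circ})$ over $Y_1$.

At points over $Y$ we have $\sqrt{-1}\,\partial\bar\partial\psi\geqslant0$. At a point of $\pb(T_X)\setminus\pb(T_{Y^\circ})$ over $Y_1$, the kernel of this form in $\vc$ consists of the vertical vectors, on which $\Theta_{F_2}$ is positive. Hence, for large $A'$, the metric $F_3$ is negative at all points of $Y_1$. Near the other points of $Y$, the metric $F_2=F_1$ is already negative, so $F_3$ is negative at those points too.
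\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
\emph{Construction of $X$.} We use a Bertini argument in the style of \cite{AK79}. Let $N$ be a product of $2n$ curves of genus $2$. The product $g_N$ of their hyperbolic metrics has negative holomorphic sectional curvature. We view $Z$ as a subvariety of one fibre of $P=\pb^4\times N\to N$. Choose an ample line bundle $\mathscr L$ on $P$ such that the sections of $\mathscr I_Z\otimes\mathscr L$ generate this sheaf, and generate $1$-jets outside $Z$. Let $X$ be the zero locus of $n+4$ general such sections. It is connected of dimension $n$, and smooth outside $Z$.

At a point where $Z$ has embedding dimension $k$, the differentials of the sections range over a space of dimension $2n+4-k$. So linear dependence of the $n+4$ differentials is a condition of codimension $n-k+1$. We have $k=2$ on $Z\setminus\Gamma$, $k\leqslant3$ on the curve $\Gamma\setminus\Sigma$, and $k\leqslant4$ on the finite set $\Sigma$. Since $n\geqslant4$, in each case $n-k+1$ exceeds the dimension of the stratum. Hence $X$ is smooth.

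The tangent lines to the fibres of $P\to N$ form a variety of dimension $2n+7$. For such a line at a point outside $Z$, being tangent to $X$ is a condition of codimension $2(n+4)$. Hence the projection $\iota:X\to N$ is an immersion outside $Z$.

\medskip\noindent\emph{Proof of \textup{(ii)}.} Suppose that $X$ has a continuous Hermitian metric of nonpositive curvature. Restrict it to $Z\setminus\Gamma$ and sum over the sheets of $\varpi$. Over the points of $\Pi\cap S^\circ$, use the sheets of the \'etale cover $Z_0\to S$ from the proof of Lemma \ref{lem:surface}. This gives a nonzero Hermitian pseudo-metric on $S^\circ$. It has nonpositive curvature, because a sum of logarithmically subharmonic functions is logarithmically subharmonic. It is bounded by a multiple of $\|\cdot\|_\ac^2$ by Lemma \ref{lem:surface}(ii). This contradicts Theorem \ref{thm:C}.

\medskip\noindent\emph{Proof of \textup{(i)}.} We proceed along $\Sigma\subset\Gamma\subset Z\subset X$. Start with a Hermitian metric on $X$ which is isometric to the Bergman metric of a ball near each point of $\Sigma$. It is negative at the points of $\Sigma$. Let $\phi$ be a quasi-plurisubharmonic function on $S$, smooth outside $\Pi$ and tending to $-\infty$ at $\Pi$.

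On a curve $H\in\ac_j$ consider the singular metric
\[
F_H(\xi)^2=|\xi_1|\,|\xi_2|\prod_{H'\notin\ac_j}|\sigma_{H'}|^{-2a_{H'}} .
\]
Note that $|\xi_1||\xi_2|$ is nondegenerate on $T_H$, since $H$ is the graph of an automorphism of $\pb^1$. Away from the poles,
\[
\Delta\log F_H(\gamma')^2=\Big(-1+3-\frac3K\Big)|\gamma'|^2\geqslant|\gamma'|^2 .
\]
By (G3), each pole is a transversal intersection with a single curve $H'$, and is not a base point. So $\varpi^*F_H\leqslant C|\cdot|_{\pb^4}$ by Lemma \ref{lem:surface}(iii). For small $\epsilon>0$, the metrics $\varpi^*(e^{\epsilon\phi}F_H)$ on $\Gamma\setminus\Sigma$ thus satisfy the hypotheses of Lemma \ref{lem:extend} for $\Sigma\subset\Gamma$. We obtain a Finsler metric on $X$ which is negative at every point of $\Gamma$.

Next let $F$ be the metric of Proposition \ref{prop:finsler}. It is bounded by a multiple of $|\cdot|$ near the base points, and by a multiple of $\|\cdot\|_\ac$ everywhere. So $\varpi^*F\leqslant C|\cdot|_{\pb^4}$ on $Z\setminus\Gamma$, again by Lemma \ref{lem:surface}(iii). For small $\epsilon>0$, the metric
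\[
\varpi^*\Big(e^{\epsilon\phi}\prod_{H\in\ac}|\sigma_H|^\epsilon\cdot F\Big)
\]
is still negative, thanks to the uniform bound in Proposition \ref{prop:finsler}. It satisfies the hypotheses of Lemma \ref{lem:extend} for $\Gamma\subset Z$. We obtain a Finsler metric $F_Z$ on $X$ which is negative on an open neighbourhood $U$ of $Z$.

Finally put $F_X^2=\iota^*g_N+\epsilon F_Z^2$. The sum of a nonpositively curved pseudo-metric and a negatively curved metric is negatively curved (cf.\ \cite{GR65}). Hence $F_X$ is negative on $U$ for every $\epsilon>0$. Near the compact set $X\setminus U$, the form $\iota^*g_N$ is a Hermitian metric of negative holomorphic sectional curvature. Hence $F_X$ is also negative there when $\epsilon$ is small. This finishes the proof.
\end{proof}

\begin{rem}
We do not know whether Theorem \ref{thm:A} holds for $n=2$ or $n=3$. Nor do our examples decide whether a negatively curved Hermitian metric exists on every manifold with ample cotangent bundle, or on the moduli spaces considered in \cite{TY15}. They do show that its existence cannot be deduced from the negativity of the holomorphic sectional curvature of a Finsler metric alone.
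\end{rem}

\end{document}
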